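\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assump}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\Hh}{\mathbb H}
\newcommand{\dB}{\dot B}
\newcommand{\dF}{\dot F}
\newcommand{\pt}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\les}{\lesssim}

\begin{document}

\title[Maximal $L^1$-regularity without boundary potentials]
{Maximal $L^1$-regularity for parabolic initial-boundary value problems without boundary potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS Subject Classification: 35K20, 42B25, 46E35.
Keywords: maximal $L^1$-regularity, homogeneous Besov spaces, boundary traces, Dirichlet and Neumann problems.}

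\begin{abstract}
Ogawa and Shimizu obtained maximal $L^1$-regularity in $\dB^s_{p,1}(\R^n_+)$ for parabolic equations with inhomogeneous Dirichlet or Neumann data by estimating the boundary potentials. We give a short proof that uses no potential. One dyadic series extends the boundary data into the half-space, and reflection solves the remaining problem. The argument covers $1<p<\infty$, $-1+1/p<s<1/p$ and variable coefficients, and it identifies the exact space of boundary data. This space is strictly larger than that of Ogawa and Shimizu. Their condition on the boundary data is therefore sufficient but, contrary to their statement, not necessary.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper deals with $L^1$-in-time estimates for second order parabolic equations in $\R^n_+=\{(x',x_n):x_n>0\}$, $n\ge2$, with non-zero boundary data.

An evolution equation $u'+\mathcal Au=f$, $u(0)=0$, in a Banach space $Y$ has maximal $L^\rho$-regularity if $u'$ and $\mathcal Au$ belong to $L^\rho(0,T;Y)$ whenever $f$ does. The multiplier theory on UMD spaces requires $1<\rho<\infty$. For $\rho=1$ one works in real interpolation spaces, following Da Prato--Grisvard \cite{DG}. The heat equation on $\R^n$ has maximal $L^1$-regularity in $\dB^s_{p,1}$ by the dyadic argument of Chemin \cite{Ch}. Variable coefficients were treated by Ogawa--Shimizu \cite{OS16}, and the half-space with zero boundary data by Danchin--Mucha \cite{DM}. An abstract time global theory is due to Danchin--Hieber--Mucha--Tolksdorf \cite{DHMT}.

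\subsection{The Dirichlet boundary condition}
Let $I=(0,T)$, $0<T\le\infty$, and write $a:\nabla^2=\sum a_{ij}\pt_i\pt_j$. We consider
\begin{equation}\label{D}
\pt_tu-a(t,x):\nabla^2u=f\ \text{ in }I\times\R^n_+,\qquad
u|_{x_n=0}=g,\qquad u|_{t=0}=u_0 .
\end{equation}
For $1<\rho<\infty$, the optimal class of $g$ was found by Weidemaier \cite{We} and Denk--Hieber--Pr\"uss \cite{DHP} when the base space is $L^p$. For the base space $B^s_{p,\rho}$ on a smooth domain, Hummel--Lindemulder \cite{HL} obtained a class of the form $B^{\sigma/2}_{\rho,\rho}(I;L^p)\cap L^\rho(I;B^\sigma_{p,\rho})$.

The case $\rho=1$ is the main theorem of Ogawa--Shimizu \cite[Theorems 1.2 and 1.5]{OS}. Their proof rests on almost orthogonality between the boundary potentials and dyadic decompositions in $t$, $x'$ and $x_n$ \cite[Sections 3--6]{OS}. Two later works on related problems also estimate a solution operator for the boundary data. Shibata--Watanabe \cite{SW} treat the Stokes system by resolvent estimates and interpolation. Chen--Liang--Tsai \cite{CLT} estimate the caloric extension of $g$ in mixed Lebesgue norms, including $\rho=1$, by maximal functions.

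The present proof is shorter because the extension of $g$ is not required to solve the equation. Its profile in $x_n$ can then be chosen with spectrum in an annulus, so that the extension is a sum of single dyadic blocks, each estimated by Bernstein's inequality. This way of extending boundary values is classical in trace theory; see Triebel \cite[2.7.2]{Tr} and, for anisotropic mixed norms, Johnsen--Sickel \cite{JS}. We combine it with the reflection method of \cite{DM}.

\medskip
\noindent{\it Definition} (The Besov and the Lizorkin--Triebel spaces).
Fix a smooth real radial function $\zeta$ with $\zeta=1$ for $|\xi|\le1$ and $\zeta=0$ for $|\xi|\ge2$. Put $S_j=\zeta(2^{-j}D)$ and $P_j=S_j-S_{j-1}$ for $j\in\Z$. The same operators in $x'$ and in $t$ are written $S'_j,P'_j$ and $S^t_k,P^t_k$. The space $\dB^\alpha_{p,1}(\R^d)$ consists of all $f\in\mathcal S'$ with $f=\sum_jP_jf$ in $\mathcal S'$ and
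\[
\|f\|_{\dB^\alpha_{p,1}}=\sum_j2^{j\alpha}\|P_jf\|_p<\infty .
\]
For $0<\theta<1$ and a Banach space $Y$, the space $\dF^\theta_{1,1}(\R;Y)$ consists of all $g\in L^{1/(1-\theta)}(\R;Y)$ with
\[
\|g\|_{\dF^\theta_{1,1}(\R;Y)}=\sum_k2^{k\theta}\|P^t_kg\|_{L^1(\R;Y)}<\infty .
\]
By Bernstein's inequality this norm controls $\sum_k\|P_k^tg\|_{L^{1/(1-\theta)}(\R;Y)}$. Thus the integrability condition only selects the representative $\sum_kP^t_kg$ of a class modulo polynomials, and the space is complete. Spaces on $\R^n_+$ and on $I$ are defined by restriction.

\medskip
We abbreviate $X=\dB^s_{p,1}(\R^n_+)$ and $Z=\dB^{n/q}_{q,1}(\R^n_+)$. Solutions are sought in the Banach space $\E(I)$ of all $u\in C(\bar I;X)$ with
\[
\|u\|_{\E(I)}=\sup_{t\in I}\|u(t)\|_X+\|\pt_tu\|_{L^1(I;X)}+\|\nabla^2u\|_{L^1(I;X)}<\infty .
\]
Boundary values are limits in $L^p(\R^{n-1})$ as $x_n\downarrow0$ (Lemma \ref{lem:E}). We use two classes of boundary data:
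\begin{align*}
\G^\sigma(I)&=\dF^{\sigma/2}_{1,1}\big(I;L^p(\R^{n-1})\big)\cap L^1\big(I;\dB^\sigma_{p,1}(\R^{n-1})\big),\\
\Hh^\sigma(I)&=\dF^{(\sigma-s)/2}_{1,1}\big(I;\dB^s_{p,1}(\R^{n-1})\big)\cap L^1\big(I;\dB^\sigma_{p,1}(\R^{n-1})\big).
\end{align*}
The first is the homogeneous end-point version of the class in \cite{HL}. The second is the class in \cite{OS}.

\begin{assump}\label{ass}
The matrix $a(t,x)=A+b(t,x)$ is real and symmetric, $A$ is constant, and $a(t,x)\xi\cdot\xi\ge c|\xi|^2$ on $I\times\R^n_+$ for some $c>0$. For some $1\le q<\infty$, the entries of $b$ are bounded and uniformly continuous maps from $I$ to $Z$.
\end{assump}

\begin{thm}[The Dirichlet boundary condition]\label{thm:D}
Let $1<p<\infty$, $-1+1/p<s<1/p$ and $\sigma=s+2-1/p$, and let Assumption \ref{ass} hold.

\noindent{\rm(1)} Let $b=0$ and $T\le\infty$. Problem \eqref{D} has a solution $u\in\E(I)$ if and only if
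\[
f\in L^1(I;X),\qquad u_0\in X,\qquad g\in\G^\sigma(I).
\]
The solution is unique and, with $C_M=C_M(n,p,s,A)$,
\begin{equation}\label{est1}
\|u\|_{\E(I)}\le C_M\big(\|u_0\|_X+\|f\|_{L^1(I;X)}+\|g\|_{\G^\sigma(I)}\big).
\end{equation}

\noindent{\rm(2)} Let $T<\infty$ and $|s|<n/q$. The same equivalence and uniqueness hold for general $b$, and
\begin{equation}\label{est2}
\begin{aligned}
\|u\|_{\E(I)}\le{}&C_M\int_0^Te^{\mu(T-t)}\|f(t)\|_X\,dt\\
&+C_M\big\{1+\|b\|_{L^\infty(I;Z)}(e^{\mu T}-1)\big\}\big(\|u_0\|_X+\|g\|_{\G^\sigma(I)}\big),
\end{aligned}
\end{equation}
where $\mu=C_M^2\log(1+C_M)$. Here $C_M$ depends only on $n,p,q,s,A,c$, the modulus of continuity of $t\mapsto b(t)$, and a compact set $K\subset Z^{n\times n}$ containing $b(I)$.

\noindent{\rm(3)} If $s\le0$, then $\Hh^\sigma(I)\hookrightarrow\G^\sigma(I)$ with a constant independent of $T$. Hence existence, uniqueness, \eqref{est1} and \eqref{est2} hold for $g\in\Hh^\sigma(I)$, with $\|g\|_{\Hh^\sigma(I)}$ on the right. The inclusion is strict.
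\end{thm}

\subsection{The Neumann boundary condition}
The second problem is
\begin{equation}\label{N}
\pt_tu-a(t,x):\nabla^2u=f\ \text{ in }I\times\R^n_+,\qquad
\pt_nu|_{x_n=0}=g,\qquad u|_{t=0}=u_0 .
\end{equation}
We do not assume that $\pt_n$ is the conormal derivative of $a$.

\begin{thm}[The Neumann boundary condition]\label{thm:N}
All assertions of Theorem \ref{thm:D} hold for problem \eqref{N} with $\sigma=s+1-1/p$.
\end{thm}

\noindent{\bf Remarks.}
(i) For $s\le0$ we recover the existence, the uniqueness and the estimates of \cite[Theorems 1.2 and 1.5]{OS}. The solution class is described there by $\Delta u$ instead of $\nabla^2u$. This does not affect uniqueness; see the end of Section \ref{sec:const}.

(ii) Two claims in those theorems are false as printed and have been corrected above. First, $g\in\Hh^\sigma(I)$ is stated to be necessary, which (3) disproves for every admissible $p$ and $s$. Second, $C_M$ is stated not to depend on $A$ in (1), and not to depend on $b$ in (2). Section \ref{sec:rem} gives counterexamples.

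(iii) For $T<\infty$ the set $K$ exists by uniform continuity. If Assumption \ref{ass} holds on $\R_+$ and $b(\R_+)$ is relatively compact, one constant in \eqref{est2} serves for all $T$. We do not prove such uniformity in $T$ when $b(\R_+)$ is merely bounded.

\medskip
Section \ref{sec:red} reduces the theorems to three statements. The extension of the boundary data is built in Section \ref{sec:ext}. Zero boundary data are treated in Section \ref{sec:const} for constant coefficients and in Section \ref{sec:var} for variable ones. Section \ref{sec:trace} contains the trace estimate and the proof of (3).

We write $\les$ for an inequality up to a constant independent of $T$ and of the functions involved, and $p'=p/(p-1)$. The spectrum of a function is the support of its Fourier transform. We use the following textbook facts.

\begin{enumerate}
\item[(F1)] Let $F\in L^r(\R^d;Y)$ have spectrum in $|\xi|\le\lambda$. Then $\|\nabla^kF\|_{\tilde r}\les\lambda^{k+d/r-d/\tilde r}\|F\|_r$ for $1\le r\le\tilde r\le\infty$. If the spectrum lies in $\lambda/4\le|\xi|\le\lambda$, then also $\lambda\|F\|_r\les\|\nabla F\|_r$ and $\lambda^2\|F\|_r\les\|\Delta F\|_r$. See \cite[Lemma 2.1]{BCD}; the proof by Young's inequality works for every $Y$.
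\item[(F2)] For positive definite $A$, $\|e^{tA:\nabla^2}P_jf\|_p\le Ce^{-c'4^jt}\|P_jf\|_p$. Here $C,c'>0$ depend only on $n$ and on upper and lower bounds for $A$. This is \cite[Lemma 2.4]{BCD} after a linear change of variables.
\item[(F3)] For $\alpha\le d/p$, the space $\dB^\alpha_{p,1}(\R^d)$ is complete and invariant under invertible linear changes of variables. The space $\dB^{n/q}_{q,1}(\R^n)$ embeds into the continuous functions vanishing at infinity and contains $C_c^\infty$ densely. Its norm is invariant under translations and dyadic dilations. See \cite[Chapter 2]{BCD}.
\end{enumerate}
Since $b$ vanishes at spatial infinity, Assumption \ref{ass} implies $A\xi\cdot\xi\ge c|\xi|^2$.

\section{Reduction to zero boundary data and outline of the proofs}\label{sec:red}

From now on $1<p<\infty$ and $-1/p'<s<1/p$. Put $\kappa=0$ for \eqref{D}, $\kappa=1$ for \eqref{N}, and
\[
\gamma u=\pt_n^\kappa u|_{x_n=0},\qquad \sigma=s+2-\kappa-1/p\in(0,2).
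\]

\begin{thm}[Extension]\label{thm:ext}
For each $g\in\G^\sigma(I)$ there is $w\in\E(I)$ with $\gamma w=g$ and $\|w\|_{\E(I)}\les\|g\|_{\G^\sigma(I)}$.
\end{thm}

\begin{thm}[Zero boundary data]\label{thm:zero}
Assume the hypotheses of part {\rm(1)} or {\rm(2)} of Theorem \ref{thm:D}. For $f\in L^1(I;X)$ and $u_0\in X$ there is a unique $u\in\E(I)$ with $\pt_tu-a:\nabla^2u=f$, $u(0)=u_0$ and $\gamma u=0$. It satisfies
\begin{equation}\label{zero}
\|u\|_{\E(I)}\le C\Big(e^{\mu_0T}\|u_0\|_X+\int_0^Te^{\mu_0(T-t)}\|f(t)\|_X\,dt\Big),
\end{equation}
where the exponentials are replaced by $1$ in case {\rm(1)}. The constants $C,\mu_0$ depend only on the quantities listed for $C_M$.
\end{thm}

\begin{thm}[Trace]\label{thm:trace}
If $u\in\E(I)$, then $\gamma u\in\G^\sigma(I)$ and $\|\gamma u\|_{\G^\sigma(I)}\les\|u\|_{\E(I)}$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:D} and \ref{thm:N}, parts {\rm(1)} and {\rm(2)}]
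Necessity follows from Theorem \ref{thm:trace} and the product estimate \eqref{prod} below. Uniqueness follows from Theorem \ref{thm:zero}.

In case (1), take $w$ from Theorem \ref{thm:ext}. Add to it the solution with zero boundary data, force $f-\pt_tw+A:\nabla^2w$ and initial value $u_0-w(0)$. The sum solves the problem and satisfies \eqref{est1}.

In case (2), let $v$ be the solution given by (1) for the matrix $A$, the force $0$ and the data $u_0,g$. Add to it the solution for the matrix $a$ with force $f+b:\nabla^2v$ and zero initial and boundary data. Put $B=\|b\|_{L^\infty(I;Z)}$. By \eqref{est1}, \eqref{zero} and \eqref{prod}, the sum $u$ satisfies
\[
\|u\|_{\E(I)}\les\int_0^Te^{\mu_0(T-t)}\|f(t)\|_X\,dt+(1+Be^{\mu_0T})\big(\|u_0\|_X+\|g\|_{\G^\sigma(I)}\big).
\]
Since $1+Be^{\mu_0T}\le(1+B)\{1+B(e^{\mu_0T}-1)\}$, we obtain \eqref{est2} for $C_M$ large enough.
\end{proof}

\section{Extension of the boundary data}\label{sec:ext}

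\subsection{The Besov spaces on the half-space}
The facts in this subsection are known (see \cite{AP}, \cite{DM}, \cite{Ga}, \cite{Tr}). We prove them to keep the argument self-contained.

\begin{lem}\label{lem:mult}
Let either $\beta=1_{\R^n_+}$ and $N=1$, or $\beta\in\dB^{n/q}_{q,1}(\R^n)$ with $|s|<n/q$ and $N=\|\beta\|_{\dB^{n/q}_{q,1}}$. For $f\in\dB^s_{p,1}(\R^n)$, the series $\beta f:=\sum_j\beta P_jf$ converges in $\dB^s_{p,1}$, and $\|\beta f\|_{\dB^s_{p,1}}\les N\|f\|_{\dB^s_{p,1}}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:mult}]
For $r\in\{p,p'\}$, put $\alpha_r=1/r$ in the first case and $\alpha_r=\min(1/r,n/q)$ in the second. Then $-\alpha_{p'}<s<\alpha_p$. Let $\tau_y$ denote translation by $y$, and let $F\in L^r$ have spectrum in $|\xi|\le2^{j+2}$. We claim that
\begin{equation}\label{diff}
\|(\tau_y\beta-\beta)F\|_r\les N(2^j|y|)^{\alpha_r}\|F\|_r .
\end{equation}
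In the first case $\tau_y\beta-\beta$ is supported in a strip of width at most $|y|$, and $\sup_{x_n}\|F(\cdot,x_n)\|_r\les2^{j/r}\|F\|_r$ by (F1). In the second case (F1) gives
\[
\|\tau_y\beta-\beta\|_{n/\alpha_r}\les\sum_l\min(1,2^l|y|)\,2^{l(n/q-\alpha_r)}\|P_l\beta\|_q\le N|y|^{\alpha_r},
\]
and $\|F\|_{\tilde r}\les2^{j\alpha_r}\|F\|_r$ for $1/\tilde r=1/r-\alpha_r/n$. H\"older's inequality yields \eqref{diff}.

Since $\|\beta\|_\infty\les N$ and $\|\tau_yF-F\|_r\les\min(1,2^j|y|)\|F\|_r$, the right side of \eqref{diff} also bounds $\|\tau_y(\beta F)-\beta F\|_r$. The kernel of $\tilde P_k=P_{k-1}+P_k+P_{k+1}$ has mean zero, so
\[
\|\tilde P_k\beta\tilde P_j\|_{L^r\to L^r}\les N2^{(j-k)\alpha_r}\qquad(j,k\in\Z).
\]
We use this for $r=p$ and, after transposition, for $r=p'$. The result is
\[
2^{ks}\|P_k(\beta P_jf)\|_p\les N\min\big(2^{(k-j)(s-\alpha_p)},2^{(k-j)(s+\alpha_{p'})}\big)\,2^{js}\|P_jf\|_p .
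\]
Summation in $k$ and $j$ finishes the proof.
\end{proof}

On the dense subspace $L^p\cap\dB^s_{p,1}$ this is the pointwise product, so the usual algebraic rules hold. Let $\eta_\ep$ be a mollifier with compact support in $\{x_n<0\}$. Then $f*\eta_\ep\to f$ in $\dB^s_{p,1}$, and on $\overline{\R^n_+}$ the function $f*\eta_\ep$ depends only on $f|_{\R^n_+}$. Its dyadic series converges uniformly, so its product with $\beta$ is again the pointwise one. Hence $1_{\R^n_+}f$ and $(\beta f)|_{\R^n_+}$ depend only on the restrictions of $f$ and $\beta$ to $\R^n_+$. In particular every $h\in X$ has a zero extension $h^0$, and
\begin{equation}\label{prod}
\|h^0\|_{\dB^s_{p,1}}\les\|h\|_X,\qquad
\|\beta h\|_X\les\|\beta\|_Z\|h\|_X\quad(|s|<n/q).
\end{equation}

Let $\mathcal D=\{u\in X:\nabla^2u\in X\}$, with the graph norm. For $u\in\mathcal D$, the functions $u*\eta_\ep$ are smooth up to the boundary and converge to $u$ in $\mathcal D$. A linear identity whose terms are continuous on $\mathcal D$ may therefore be checked on these smooth functions.

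\begin{lem}\label{lem:E}
For $u\in X$ put $Eu=u^0+3u^0(x',-x_n)-2u^0(x',-2x_n)$. Then $\|Eu\|_{\dB^s_{p,1}}\les\|u\|_X$, and for $u\in\mathcal D$
\begin{equation}\label{E}
\|Eu\|_{\dB^{s+2}_{p,1}}\les\|\nabla^2u\|_X,\qquad
\|\nabla u\|_X\les\|u\|_X^{1/2}\|\nabla^2u\|_X^{1/2}.
\end{equation}
For $\kappa=0,1$, the limit
\[
\gamma u=\lim_{x_n\downarrow0}\pt_n^\kappa u(\cdot,x_n)=\sum_j\pt_n^\kappa P_jEu\big|_{x_n=0}
\]
exists in $L^p(\R^{n-1})$ and defines a bounded operator on $\mathcal D$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:E}]
For smooth $u$ the function $Eu$ is $C^1$ across $x_n=0$. Hence $\pt_i\pt_jEu$ is a fixed linear combination of $(\pt_i\pt_ju)^0$ and its two images, and this identity extends to $\mathcal D$. The bounds for $Eu$ follow from \eqref{prod} and (F1), and the bound for $\nabla u$ from the Cauchy--Schwarz inequality. Finally, (F1) gives
\begin{equation}\label{slice}
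\sup_{x_n}\|\pt_n^\kappa P_jU(\cdot,x_n)\|_{L^p(\R^{n-1})}\les2^{j(\kappa+1/p)}\|P_jU\|_p .
\end{equation}
As $s<\kappa+1/p<s+2$, the series $\sum_j\pt_n^\kappa P_jEu$ converges absolutely in $C_b(\R_{x_n};L^p(\R^{n-1}))$.
\end{proof}

\subsection{The dyadic extension}
One estimate in the time variable serves for both the extension and the trace.

\begin{lem}\label{lem:time}
Let $0<\theta<1$, $\lambda>0$ and $G\in W^{1,1}(I;Y)$. Put $V(G)=\|G(0)\|_Y+\|G'\|_{L^1(I;Y)}$. Then the zero extension $1_IG$ satisfies
\begin{equation}\label{time}
\|1_IG\|_{\dF^\theta_{1,1}(\R;Y)}\les\lambda^\theta\|G\|_{L^1(I;Y)}+\lambda^{\theta-1}V(G).
\end{equation}
Moreover, extension by zero is bounded from $\dF^\theta_{1,1}(I;Y)$ to $\dF^\theta_{1,1}(\R;Y)$, uniformly in $T$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:time}]
The derivative of $1_IG$ is $1_IG'$ plus point masses at the ends of $I$, and its total mass is at most $2V(G)$. By (F1),
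\[
\|P^t_k(1_IG)\|_{L^1(\R;Y)}\les\min\big(\|G\|_{L^1(I;Y)},\,2^{-k}V(G)\big).
\]
Using the first bound for $2^k\le\lambda$ and the second otherwise, we get \eqref{time}. If $g\in\dF^\theta_{1,1}(\R;Y)$, then $V(P^t_kg)\les2^k\|P^t_kg\|_{L^1(\R;Y)}$ by (F1). Apply \eqref{time} to $G=P_k^tg$ with $\lambda=2^k$, and sum in $k$. This bounds the norm of $1_Ig$ by that of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Extend $g$ by zero to $t\in\R$ and put
\[
g_j=(S^t_{2j}S'_j-S^t_{2j-2}S'_{j-1})g=(P^t_{2j}+P^t_{2j-1})S'_jg+S^t_{2j-2}P'_jg .
\]
The first expression telescopes, so $\sum_jg_j=g$ in $L^{2/(2-\sigma)}(\R;L^p)$. The second expression and Lemma \ref{lem:time} give
\begin{equation}\label{gj}
\sum_j2^{j\sigma}\|g_j\|_{L^1(\R;L^p)}\les\|g\|_{\G^\sigma(I)} .
\end{equation}
Fix $\varphi\in\mathcal S(\R)$ with spectrum in $1\le|\xi_n|\le2$ and $\varphi^{(\kappa)}(0)=1$. Define
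\[
w=\sum_jw_j,\qquad w_j(t,x)=2^{-j\kappa}\varphi(2^jx_n)\,g_j(t,x').
\]
The spectrum of $w_j$ lies in $2^j\le|\xi|\le2^{j+2}$ in space and in $|\tau|\le2\cdot4^j$ in time. Hence, by (F1),
\[
\|w_j\|_{\E(I)}\les2^{j(s+2)}\|w_j\|_{L^1(\R;L^p(\R^n))}=\|\varphi\|_p\,2^{j\sigma}\|g_j\|_{L^1(\R;L^p)} .
\]
By \eqref{gj} the series converges in $\E(I)$ with the required bound. Since $\gamma w_j=g_j$ and $\gamma$ is bounded on $\mathcal D$, we have $\gamma w=g$.
\end{proof}

\section{The Dirichlet and the Neumann conditions with constant coefficients}\label{sec:const}

Let $A$ be symmetric and positive definite, $L=A:\nabla^2$, and $J=(t_0,t_1)$ with $t_1\le\infty$.

\begin{prop}\label{prop:ap}
If $u\in\E(J)$, $\gamma u=0$ and $f=\pt_tu-Lu$, then
\begin{equation}\label{ap}
\|u\|_{\E(J)}\le C_0\big(\|u(t_0)\|_X+\|f\|_{L^1(J;X)}\big).
\end{equation}
Here $C_0$ depends only on $n,p,s$ and on upper and lower bounds for $A$.
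\end{prop}

We first recall the whole space estimate of \cite{Ch}. Let $\alpha\le s$, $U\in C(\bar J;\dB^\alpha_{p,1}(\R^n))$ and $F=\pt_tU-LU\in L^1(J;\dB^\alpha_{p,1})$. The operator $L$ is bounded on $L^p$ functions with spectrum in a fixed annulus, so
\begin{equation}\label{duh}
P_jU(t)=e^{(t-t_0)L}P_jU(t_0)+\int_{t_0}^te^{(t-t')L}P_jF(t')\,dt'.
\end{equation}
Apply (F2), integrate in $t$ and sum with the weights $2^{j(\alpha+2)}$. This gives
\begin{equation}\label{whole}
\|U\|_{L^1(J;\dB^{\alpha+2}_{p,1})}\les\|U(t_0)\|_{\dB^\alpha_{p,1}}+\|F\|_{L^1(J;\dB^\alpha_{p,1})} .
\end{equation}

We also need Green's formula. Let $\delta=\delta(x_n)$ and $\nu=Ae_n$. If $v$ is smooth up to the boundary, then $\nabla v^0=(\nabla v)^0+e_nv\delta$, and hence
\begin{equation}\label{green}
Lv^0=(Lv)^0+(\nu\cdot\nabla v)\delta+\nu\cdot\nabla(v\delta).
\end{equation}
For $h\in X$ we write $h^*=h^0-(-1)^\kappa h^0(x',-x_n)$. This is the odd extension if $\kappa=0$ and the even extension if $\kappa=1$.

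\begin{proof}[Proof of Proposition \ref{prop:ap}]
Let $Q=\|u(t_0)\|_X+\|f\|_{L^1(J;X)}$. By the equation it suffices to show $\|\nabla^2u\|_{L^1(J;X)}\les Q$.

{\it Step 1.} The map $Rx=x-2x_n\nu/A_{nn}$ is an involution that exchanges the two half-spaces and fixes each boundary point. It satisfies $RAR^{\mathsf T}=A$ and $R\nu=-\nu$. Thus composition with $R$ commutes with $L$, preserves every layer $v\delta$, and changes the sign of $\nu\cdot\nabla(v\delta)$. Define
\[
\mathcal Th=\pt_n^\kappa h^0-(\pt_n^\kappa h^0)\circ R .
\]
By \eqref{prod}, $\mathcal T$ is bounded from $X$ to $\dB^{s-\kappa}_{p,1}(\R^n)$, and $\mathcal Th=\pt_n^\kappa h$ on $\R^n_+$. If $h$ is smooth and $v=\pt_n^\kappa h$, then $\mathcal Th=v^0-v^0\circ R$, because the layers $h\delta$ that appear for $\kappa=1$ cancel. So \eqref{green} gives
\[
L\mathcal Th=\mathcal TLh+2\nu\cdot\nabla\big((\gamma h)\delta\big),
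\]
and this extends to all $h\in\mathcal D$. As $\gamma u=0$, we obtain $(\pt_t-L)\mathcal Tu=\mathcal Tf$. Now \eqref{whole} with $\alpha=s-\kappa$ yields
\begin{equation}\label{step1}
\|\nabla^{2-\kappa}\pt_n^\kappa u\|_{L^1(J;X)}\les Q .
\end{equation}
This settles the Dirichlet case.

{\it Step 2.} Let $\kappa=1$ and $L'=L-2\sum_{i<n}A_{in}\pt_i\pt_n$. The matrix of $L'$ is the mean of $A$ and its mirror image in $x_n$, so it obeys the same bounds as $A$. Formula \eqref{green} for $L'$ gives $L'h^*=(L'h)^*+2A_{nn}(\gamma h)\delta$ for $h\in\mathcal D$. Hence
\[
(\pt_t-L')u^*=\Big(f+2\sum_{i<n}A_{in}\pt_i\pt_nu\Big)^* .
\]
The right side is controlled by \eqref{step1}, and \eqref{whole} with $\alpha=s$ finishes the proof.
\end{proof}

Passing to the Dirichlet problem for $\pt_nu$, as in Step 1, is a familiar device for oblique derivative problems.

For existence we use the method of continuity \cite[Theorem 5.2]{GT}: if $\mathcal L_0,\mathcal L_1$ are bounded operators between Banach spaces, $\mathcal L_0$ is onto, and $\|u\|\le C\|((1-\vartheta)\mathcal L_0+\vartheta\mathcal L_1)u\|$ for all $u$ and $0\le\vartheta\le1$, then $\mathcal L_1$ is onto.

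\begin{proof}[Proof of Theorem \ref{thm:zero} in case {\rm(1)}]
Uniqueness and the estimate are contained in Proposition \ref{prop:ap}. For $L=\Delta$, let $U_j$ be the right side of \eqref{duh} with $t_0=0$ and the data $u_0^*,f^*$. Each $U_j$ is smooth in $x$ and has the parity of the data in $x_n$, so $\gamma U_j=0$. By (F2), $\sum_jU_j$ converges absolutely in $\E(I)$ to a solution. For general $A$, apply the method of continuity to
\[
u\mapsto\big(\pt_tu-((1-\vartheta)\Delta+\vartheta L)u,\ u(0)\big),
\]
acting from $\{u\in\E(I):\gamma u=0\}$ to $L^1(I;X)\times X$. The required bound is \eqref{ap}.
\end{proof}

\noindent{\bf Remark.} Suppose, as in \cite{OS}, that only $u\in C(\bar I;X)$ and $\pt_tu,\Delta u\in L^1(I;X)$ are known. The condition $\gamma u=g$ is then read through Green's formula, that is, $\Delta u^*=(\Delta u)^*+2\pt_n^{1-\kappa}(g\delta)$. Let $g\in\G^\sigma(I)$ and let $w$ be its extension. Then $\Delta(u-w)^*\in L^1(I;\dB^s_{p,1})$, so $\nabla^2(u-w)^*\in L^1(I;\dB^s_{p,1})$ by (F1). Thus $u\in\E(I)$, and uniqueness holds in this wider class too.

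\section{Variable coefficients}\label{sec:var}

We freeze the coefficients in the classical way. Since $b$ vanishes at infinity, a finite partition of unity is enough.

\begin{proof}[Proof of Theorem \ref{thm:zero} in case {\rm(2)}]
Let $\|\cdot\|_M$ denote the norm of a multiplication operator on $X$, summed over the entries in the case of a matrix. Fix $C_0$ so that \eqref{ap} holds for all symmetric matrices with eigenvalues between $c$ and $\sup|a|$.

{\it Step 1: Small multipliers.} Take $\omega\in C_c^\infty((-2,2)^n)$ equal to $1$ on $[-1,1]^n$, and put $\omega_{r,y}=\omega((\cdot-y)/r)$. For $r,\ell\in2^{\Z}$ consider the seminorms
\[
\beta\mapsto\sup_{y_n\ge0}\|\omega_{r,y}(\beta-\beta(y))\|_M,\qquad
\beta\mapsto\|(1-\omega_{\ell,0})\beta\|_M .
\]
By \eqref{prod} and (F3) they are at most $C\|\beta\|_Z$, uniformly in $r$ and $\ell$. If $\beta\in C_c^\infty(\R^n)$, the second vanishes for large $\ell$, and by scaling the first is at most
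\[
C\sup_y\big\|\omega\,\big(\beta(y+r\,\cdot)-\beta(y)\big)\big\|_{\dB^{n/q}_{q,1}}=O(r)\qquad(r\to0).
\]
By density, both tend to $0$ uniformly on the compact set $K$ as $r\to0$ and $\ell\to\infty$. Fix $r,\ell$ so that both are at most $1/(4C_0)$ on $K$. Choose $\ep\in(0,1]$ so that $\|b(t)-b(t')\|_M\le1/(4C_0)$ for $|t-t'|\le\ep$.

{\it Step 2: Short intervals.} Take an even $\chi\in C_c^\infty(-1,1)$ whose integer translates sum to $1$. Put
\begin{gather*}
\Lambda=\{y\in r\Z^n:y_n\ge0,\ \max_i|y_i|\le2\ell+r\},\\
\chi_y(x)=\prod_i\chi\Big(\frac{x_i-y_i}r\Big),\qquad\chi_\infty=1-\sum_{y\in\Lambda}\chi_y .
\end{gather*}
All these functions have zero normal derivative on $x_n=0$. In $\R^n_+$ we have $\omega_{r,y}=1$ on the support of $\chi_y$, and $\omega_{\ell,0}=0$ on that of $\chi_\infty$.

Let $J=(t_0,t_1)\subset I$ with $|J|\le\ep$, let $u\in\E(J)$ with $\gamma u=0$, and put $f=\pt_tu-a:\nabla^2u$. Set $A_y=a(t_0,y)$ and $A_\infty=A$. For $y\in\Lambda\cup\{\infty\}$, the function $u_y=\chi_yu$ lies in $\E(J)$ by \eqref{prod} and \eqref{E}. It satisfies $\gamma u_y=0$ and
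\[
\pt_tu_y-A_y:\nabla^2u_y=\chi_yf+(a-A_y):\nabla^2u_y-a:\big(2\nabla\chi_y\otimes\nabla u+u\nabla^2\chi_y\big).
\]
Write $a(t)-A_y=(b(t)-b(t_0))+(a(t_0)-A_y)$. By Step 1, the second term on the right has norm at most $\|u_y\|_{\E(J)}/(2C_0)$ in $L^1(J;X)$. By \eqref{E}, the third has norm at most $C\ep^{1/2}\|u\|_{\E(J)}$. Apply \eqref{ap} to $u_y$, absorb the second term and sum over $y$:
\[
\|u\|_{\E(J)}\le C\big(\|u(t_0)\|_X+\|f\|_{L^1(J;X)}+\ep^{1/2}\|u\|_{\E(J)}\big).
\]
Here $C$ does not depend on $\ep$ or $t_0$. After decreasing $\ep$ we get, with some $C_1\ge2$,
\begin{equation}\label{short}
\|u\|_{\E(J)}\le C_1\big(\|u(t_0)\|_X+\|f\|_{L^1(J;X)}\big).
\end{equation}

{\it Step 3: Iteration.} Now let $u\in\E(I)$ with $\gamma u=0$. Apply \eqref{short} successively on $J_i=I\cap(i\ep,(i+1)\ep)$, $0\le i<m=\lceil T/\ep\rceil$. Summing the geometric series, we find
\[
\|u\|_{\E(I)}\le2C_1^m\|u(0)\|_X+2\sum_iC_1^{m-i}\|f\|_{L^1(J_i;X)} .
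\]
Since $m-i\le2+(T-t)/\ep$ for $t\in\overline{J_i}$, this is \eqref{zero} with $\mu_0=\ep^{-1}\log C_1$. The same $C_0,r,\ell,\ep$ work for all the coefficients $A+\vartheta b$, $0\le\vartheta\le1$. Existence therefore follows from case (1) by the method of continuity.
\end{proof}

\section{Optimal boundary trace estimates}\label{sec:trace}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Let $U=Eu$ and $G_j=\pt_n^\kappa P_jU|_{x_n=0}$, so that $\gamma u=\sum_jG_j$. Since $G_j$ has spectrum in $|\xi'|\le2^{j+1}$ and $\sigma>0$, we have $\|G_j(t)\|_{\dB^\sigma_{p,1}}\les2^{j\sigma}\|G_j(t)\|_p$. Together with \eqref{time} for $\theta=\sigma/2$ and $\lambda=4^j$, and then \eqref{slice}, this gives
\begin{align*}
\|G_j\|_{\G^\sigma(I)}&\les2^{j\sigma}\|G_j\|_{L^1(I;L^p)}+2^{j(\sigma-2)}V(G_j)\\
&\les2^{js}\big(4^j\|P_jU\|_{L^1(I;L^p)}+\|P_jU(0)\|_p+\|P_j\pt_tU\|_{L^1(I;L^p)}\big).
\end{align*}
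By Lemma \ref{lem:E}, the sum over $j$ is at most $C\|u\|_{\E(I)}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:D} and \ref{thm:N}, part {\rm(3)}]
Let $s\le0$ and $\theta=(\sigma-s)/2\in(0,1)$. Extend $g\in\Hh^\sigma(I)$ by zero, using Lemma \ref{lem:time}, and put $c_{kj}=\|P^t_kP'_jg\|_{L^1(\R;L^p)}$. For $k\ge2j$ we have $2^{k\sigma/2}\le2^{k\theta}2^{js}$. For $k<2j$ we use $c_{kj}\les\|P'_jg\|_{L^1(\R;L^p)}$ and $\sigma>0$. Thus
\[
\sum_{k,j}2^{k\sigma/2}c_{kj}\les\sum_{k,j}2^{k\theta}2^{js}c_{kj}+\sum_j2^{j\sigma}\|P'_jg\|_{L^1(\R;L^p)}\les\|g\|_{\Hh^\sigma(I)} .
\]
So the series $g=\sum_{k,j}P^t_kP'_jg$ converges absolutely in $\dF^{\sigma/2}_{1,1}(\R;L^p)$. This proves the embedding.

To see that it is strict, let $W$ be the Banach space of all $h\in L^p(\R^{n-1})$ with spectrum in $|\xi'|\le1$. If $0\ne\psi\in C_c^\infty(I)$ and $h\in W$, then $\psi(t)h(x')\in\G^\sigma(I)$. This function belongs to $\Hh^\sigma(I)$ only if $h\in\dB^s_{p,1}(\R^{n-1})$. Suppose that every $h\in W$ has this property. Since $s\le0$, the closed graph theorem gives
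\begin{equation}\label{false}
\sum_{j\le0}\|P'_jh\|_p\le C\|h\|_p\qquad(h\in W).
\end{equation}
Choose $h_1,\dots,h_m$ with $\|h_i\|_p=1$ and spectrum in $4^{-i}\le|\xi'|\le2\cdot4^{-i}$, and put $h=\sum_ih_i(\cdot-y_i)$. Only the blocks $j=-2i$ and $j=-2i+1$ act on $h_i$, so the left side of \eqref{false} is at least $m$. But $\|h\|_p\to m^{1/p}$ as the points $y_i$ move apart. Since $p>1$, this contradicts \eqref{false} for large $m$.
\end{proof}

\noindent{\bf Remark.} The failure of necessity in \cite{OS} can be checked without the existence theory. Take $h\in W\setminus\dB^s_{p,1}(\R^{n-1})$ and $\varphi$ as in the proof of Theorem \ref{thm:ext}. Then
\[
u=\psi(t)h(x')\varphi(x_n)
\]
has spatial spectrum in $1\le|\xi|\le3$. Hence $u\in\E(I)$ and $u(0)=0$, while $\gamma u=\psi h\notin\Hh^\sigma(I)$. This also contradicts the trace estimates \cite[Theorems 7.1 and 7.3]{OS}. In their proofs, a tangential block of frequency $2^j$ is paired only with the $n$-dimensional blocks of frequency $2^m$, $|m-j|\le1$. The blocks with $m>j+1$ contribute as well, and the example exploits them.

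\section{Concluding remarks}\label{sec:rem}

The constant in \eqref{est2} cannot be independent of $b$ and $c$. Take $\chi\in C_c^\infty(\R^n_+)$ with $0\le\chi\le1$ and $\chi=1$ on a ball. The coefficients $b=-(1-\ep)\chi A$, $0<\ep<1$, satisfy Assumption \ref{ass} and are bounded in $Z$. For a test function $h$ supported in that ball, $u(t,x)=h(x)$ solves both problems with $f=-\ep A:\nabla^2h$, $u_0=h$ and $g=0$. A uniform constant for $T=1$ would give, as $\ep\to0$, the bound $\|\nabla^2h\|_X\le C\|h\|_X$ for all such $h$. This fails by scaling.

Likewise, the constant in \eqref{est1} cannot be independent of $A$, even for $g\in\Hh^\sigma(I)$. Otherwise, fix $g$, let $f=0$ and $u_0=0$, and take $A=\lambda\,\mathrm{Id}$ with $\lambda\to\infty$. Then $\pt_tu$ stays bounded in $L^1(I;X)$, and $\Delta u=\lambda^{-1}\pt_tu\to0$ there. Testing the identity $\Delta u^*=(\Delta u)^*+2\pt_n^{1-\kappa}(g\delta)$ shows that $t\mapsto\int g(t,x')h(x')\,dx'$ has bounded variation for every test function $h$. This is not true for all $g\in\Hh^\sigma(I)$, because $(\sigma-s)/2<1$.

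Finally, $\dB^0_{p,1}\hookrightarrow L^p$, and $B^\sigma_{p,1}\hookrightarrow\dB^\sigma_{p,1}$ for $\sigma>0$. Hence \eqref{est1} with $s=0$ also contains the $L^1(\R_+;L^p)$ estimates of \cite[Theorems 1.3 and 1.6]{OS} for $1<p<\infty$. The exponents $p=1$ and $p=\infty$ of those supplementary results are not treated here. Sharper Lebesgue space estimates for the Dirichlet problem are given in \cite{CLT}.

\begin{thebibliography}{99}

\bibitem{AP} H. Abidi, M. Paicu, \emph{Existence globale pour un fluide inhomog\`ene}, Ann. Inst. Fourier {\bf 57} (2007), 883--917.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{Ch} J.-Y. Chemin, \emph{Th\'eor\`emes d'unicit\'e pour le syst\`eme de Navier--Stokes tridimensionnel}, J. Anal. Math. {\bf 77} (1999), 27--50.

\bibitem{CLT} H. Chen, S. Liang, T.-P. Tsai, \emph{Maximal regularity and caloric trace estimates in mixed Lebesgue norms for the heat equation}, arXiv:2606.16438.

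\bibitem{DG} G. Da Prato, P. Grisvard, \emph{Sommes d'op\'erateurs lin\'eaires et \'equations diff\'erentielles op\'erationnelles}, J. Math. Pures Appl. {\bf 54} (1975), 305--387.

\bibitem{DHMT} R. Danchin, M. Hieber, P. B. Mucha, P. Tolksdorf, \emph{Free boundary problems by Da Prato--Grisvard theory}, arXiv:2011.07918.

\bibitem{DM} R. Danchin, P. B. Mucha, \emph{A critical functional framework for the inhomogeneous Navier--Stokes equations in the half-space}, J. Funct. Anal. {\bf 256} (2009), 881--927.

\bibitem{DHP} R. Denk, M. Hieber, J. Pr\"uss, \emph{Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data}, Math. Z. {\bf 257} (2007), 193--224.

\bibitem{Ga} A. Gaudin, \emph{On homogeneous Sobolev and Besov spaces on the whole and the half space}, Tunis. J. Math. {\bf 6} (2024), 343--404.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

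\bibitem{HL} F. Hummel, N. Lindemulder, \emph{Elliptic and parabolic boundary value problems in weighted function spaces}, arXiv:1911.04884.

\bibitem{JS} J. Johnsen, W. Sickel, \emph{On the trace problem for Lizorkin--Triebel spaces with mixed norms}, Math. Nachr. {\bf 281} (2008), 669--696.

\bibitem{OS16} T. Ogawa, S. Shimizu, \emph{End-point maximal $L^1$-regularity for the Cauchy problem to a parabolic equation with variable coefficients}, Math. Ann. {\bf 365} (2016), 661--705.

\bibitem{OS} T. Ogawa, S. Shimizu, \emph{Maximal $L^1$-regularity for parabolic initial-boundary value problems with inhomogeneous data}, J. Evol. Equ. {\bf 22} (2022); arXiv:2110.10442. Statements and numbering are quoted from the arXiv version.

\bibitem{SW} Y. Shibata, K. Watanabe, \emph{Maximal $L_1$-regularity of the Navier--Stokes equations with free boundary conditions via a generalized semigroup theory}, arXiv:2311.04444.

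\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem{We} P. Weidemaier, \emph{Maximal regularity for parabolic equations with inhomogeneous boundary conditions in Sobolev spaces with mixed $L_p$-norm}, Electron. Res. Announc. Amer. Math. Soc. {\bf 8} (2002), 47--51.

\end{thebibliography}

\end{document}
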